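\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Fuj}{\mathrm{Fuj}}

\title{Fujita versus Strauss: a short proof of blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the blow-up theorem of Palmieri and Reissig for the
semi-linear wave equation with speed of propagation $(1+t)^\ell$ and
non-linearity $(1+t)^k|u|^p$, both limit exponents included.

The spatial integral of a global solution cannot grow faster than a certain
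power of time. A Hardy-type inequality, which bounds the past values of this
integral by the present $L^p$ norm of the solution, forces it to grow faster.
The same argument covers the subcritical and the critical Strauss-type case.
It needs no Bessel or hypergeometric functions of time, no representation
formula, no Radon transform and no iteration scheme.

The blow-up result for the wave equation with scale-invariant damping and mass
follows by a change of variables.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the non-existence of global (in time)
solutions to the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}-(1+t)^{2\ell}\Delta u=(\ell+1)^2(1+t)^k|u|^p, & t>0,\ x\in\R^n,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R^n.
\end{cases}
\end{equation}
Palmieri and Reissig \cite{PR} were led to \eqref{CP} by the scale-invariant model
\begin{equation}\label{SI}
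\begin{cases}
v_{\tau\tau}-\Delta_y v+\dfrac{\mu_1}{1+\tau}v_\tau
 +\dfrac{\mu_2^2}{(1+\tau)^2}v=|v|^p, & \tau>0,\ y\in\R^n,\\
v(0,y)=v_0(y),\quad v_\tau(0,y)=v_1(y), & y\in\R^n,
\end{cases}
\end{equation}
which can be transformed into \eqref{CP} when
\[
\delta:=(\mu_1-1)^2-4\mu_2^2
\]
is positive. They proved blow-up for $p$ up to the larger of two exponents, one
of Fujita type and one of Strauss type. Most of their work goes into the case in
which $p$ equals the Strauss-type exponent.

We first review how this case has been treated. For $\ell=k=0$, blow-up below the
Strauss exponent goes back to John \cite{John}, Kato \cite{Kato}, Glassey
\cite{Glassey} and Sideris \cite{Sideris}. The critical case was settled by
Schaeffer \cite{Schaeffer} for $n=2,3$, and by Yordanov and Zhang \cite{YZ} and
Zhou \cite{Zhou} for $n\geq4$. Three methods are now available for models like
\eqref{CP} and \eqref{SI}.

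The first method, that of \cite{YZ}, gains a logarithmic factor from the Radon
transform and a maximal inequality, and then applies a critical form of Kato's
lemma. For a variable speed it requires an integral representation formula with
a hypergeometric kernel. This is the route of \cite{PR}, and also of
\cite{HWY,LPT}.

The second method \cite{Zhou,ZH} tests the equation against a self-similar
solution of the adjoint equation. It was applied to \eqref{SI} in \cite{IS,PT}.
Ikeda, Sobajima and Wakasa \cite{ISW} simplified it considerably by combining it
with cut-off functions, and theirs is the simplest earlier approach that we know.
See \cite{ILT} for Tricomi equations and \cite{FLT,MNS} for recent applications
of self-similar test functions.

The third method, due to Wakasa and Yordanov \cite{WY}, superposes rescaled
exponential eigenfunctions of the Laplacian and concludes by iteration and
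slicing. Lin and Tu \cite{LT} adapted it to the Tricomi equation by means of
Kummer functions.

These proofs first establish the lower bound for $\|u(t,\cdot)\|_{L^p}$ which
suffices below the Strauss-type exponent, and then add a second argument for the
limit case. When the speed is variable, or a scale-invariant damping is present,
they also depend on the behavior of special functions. The proof below avoids
both features. Its only tools are H\"older's inequality, Tonelli's theorem and
$a^2+b^2\geq2ab$, together with two standard facts which are proved in the
appendices.

Several ingredients are borrowed. The study of $\int u\,dx$ is classical
\cite{Kato,Glassey,Sideris}, and Lemma \ref{upper} is the energy argument behind
Kato's lemma and the Keller--Osserman bound \cite{Keller}. The function $\varphi$
of Section \ref{Hardy} is that of \cite{YZ}, as is the idea that the critical
case rests on an $L^p$ bound for an averaging operator. Rescaling $\varphi$ and
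integrating over the scale is an idea of \cite{WY}. Our moments $V$ and their
differential equation appear in \cite{LT}, and \cite{WY,LT} are the closest
earlier works. The weighted H\"older inequality in Proposition \ref{key} is the
usual proof of Hardy's inequality for the Laplace transform
(cf.\ \cite[Chapter IX]{HLP}), and differentiating $VV'$ is familiar from
concavity arguments \cite{Levine}. What we have not found in the literature is
the use of $VV'$ in place of special functions (Lemma \ref{moment}), and the
inequality of Proposition \ref{key}, which makes a separate critical argument
unnecessary.

\subsection{Notations}

We write $f\lesssim h$ if $f\leq Ch$, and $f\asymp h$ if
$f\lesssim h\lesssim f$. The constant $C>0$ may depend on $n,p,\ell,k$ and on the
solution, but never on the variables $s,t,\tau,x,y$. We put
\[
m:=\ell+1,\qquad p':=\tfrac{p}{p-1},
\]
and $B_r$ is the open ball of radius $r$ about the origin. The Fujita exponent is
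$p_{\Fuj}(d)=1+\frac2d$, and the Strauss exponent $p_0(d)$ is the positive root of
$(d-1)p^2-(d+1)p-2=0$. As usual, $p_{\Fuj}(0)=p_0(1)=\infty$.

\subsection{Main results}

\begin{thm}\label{main}
Let $n\geq1$, $\ell>-1$, $k\in\R$ and $p>1$. Let
$u\in\mathcal C^2([0,T)\times\R^n)$ be a classical solution to \eqref{CP} whose
data $(u_0,u_1)\in\mathcal C^2(\R^n)\times\mathcal C^1(\R^n)$ are nonnegative,
compactly supported and not both identically zero. If at least one of the
conditions
\begin{align}
(mn-1)p-(mn+k+1)&\leq0,\label{F}\\
(mn-1)p^2-(mn+2k+1-2\ell)p-2m&\leq0\label{S}
\end{align}
holds, then $T<\infty$.
\end{thm}

\begin{rmk}
Let $\ell\geq0$ and $k>-2$, as in \cite{PR}. If $mn>1$, then \eqref{F} means
$p\leq p_1(n;\ell,k):=\frac{mn+k+1}{mn-1}$, and \eqref{S} means
$p\leq p_0(n;\ell,k)$, where $p_0(n;\ell,k)$ is the positive root of the
polynomial in \eqref{S}. If $mn=1$, that is, $n=1$ and $\ell=0$, then \eqref{F}
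holds for all $p>1$. Hence blow-up occurs for
\[
1<p\leq p_{\mathrm{NE}}(n;\ell,k):=\max\{p_0(n;\ell,k),\,p_1(n;\ell,k)\},
\]
and Theorem \ref{main} contains all three cases of \cite[Theorem 1.1]{PR}. That
theorem assumes in addition that $u_0\not\equiv0$, and that $n\geq2$ in the
critical Strauss-type case.
\end{rmk}

\begin{cor}\label{corSI}
Let $n\geq1$ and let $\mu_1,\mu_2^2\geq0$ satisfy $\delta>0$. Let
$v\in\mathcal C^2([0,T)\times\R^n)$ be a classical solution to \eqref{SI} with
compactly supported data, not both identically zero, such that
\[
v_0\geq0,\qquad v_1+\tfrac{\mu_1-1+\sqrt\delta}{2}\,v_0\geq0 .
\]
If
$1<p\leq\max\big\{p_0(n+\mu_1),\,
p_{\Fuj}\big(n+\frac{\mu_1-1-\sqrt\delta}{2}\big)\big\}$,
then $T<\infty$.
\end{cor}

\begin{rmk}
In \cite{PR} the corollary is stated for $\delta\in(0,1]$. We allow $\ell>-1$ and
$\delta>0$ because the proof is the same. Blow-up results in these wider ranges
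are already known (see \cite{PT,Pal}), and our contribution is the proof.
\end{rmk}

\section{Overview of the approach}\label{overview}

In Sections \ref{overview}--\ref{Strauss} we assume that $u$ is as in Theorem
\ref{main} with $T=\infty$, and we look for a contradiction. We rename $1+t$ as
$t$, so that the data are given at $t=1$ and
\begin{equation}\label{eq}
u_{tt}-t^{2\ell}\Delta u=m^2t^k|u|^p\qquad\text{for } t\geq1 .
\end{equation}
Let the data be supported in $B_R$. By finite speed of propagation
(Appendix \ref{finite}),
\begin{equation}\label{supp}
\supp u(t,\cdot)\subset B_{\rho(t)},\qquad\text{where}\quad
\rho(t):=R+\tfrac{t^m}{m}\asymp t^m .
\end{equation}
This justifies all differentiations under the integral sign and all integrations
by parts below.

We introduce the two numbers
\[
\kappa:=mn-\frac{k+2}{p-1},\qquad \beta:=\frac{mn+1}{2}-\frac mp .
\]
The left-hand side of \eqref{F} equals $(p-1)(\kappa-1)$, and that of \eqref{S}
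equals $2p(p-1)(\kappa-\beta)$. So the hypothesis on $p$ is that $\kappa\leq1$ or
$\kappa\leq\beta$. We study the functions
\[
\G(t):=\int_{\R^n}u(t,x)\,dx,\qquad g(t):=t^{-\kappa}\G(t),\qquad
N(t):=t^{mn(p-1)}\int_{\R^n}|u(t,x)|^p\,dx .
\]
Integration of \eqref{eq} over $\R^n$ and H\"older's inequality on $B_{\rho(t)}$
give
\begin{equation}\label{basic}
\G''(t)=m^2\,t^{-2-\kappa(p-1)}N(t),\qquad N(t)\gtrsim|\G(t)|^p .
\end{equation}
Thus $\G$ is convex. Moreover $\G(1)\geq0$ and $\G'(1)\geq0$, with $\G'(1)>0$ if
$u_1\not\equiv0$ and $\G''(1)>0$ if $u_0\not\equiv0$. Hence $\G$ and $\G'$ are
positive for $t>1$. For $t\geq2$ we have
$(t-2)\G'(2)\leq\G(t)-\G(2)\leq(t-2)\G'(t)$ and $\G'(t)\geq\G'(2)>0$, so
\begin{equation}\label{convex}
t\lesssim\G(t)\lesssim t\,\G'(t)\qquad\text{for } t\geq2 .
\end{equation}

\begin{lemma}\label{upper}
The function $g$ is bounded on $[2,\infty)$.
\end{lemma}

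\begin{proof}
Fix $t\geq2$ and put $w(\tau):=\G(\tau)/\G(t)$ for $\tau\in[t,2t]$. By
\eqref{basic}, $w''\gtrsim t^{-2}g(t)^{p-1}w^p$. We multiply by $w'>0$ and
integrate from $t$ to $\tau$, which yields
$(w')^2\gtrsim t^{-2}g(t)^{p-1}(w^{p+1}-1)$. Therefore
\[
g(t)^{\frac{p-1}{2}}\lesssim\int_t^{2t}\frac{w'(\tau)\,d\tau}{\sqrt{w(\tau)^{p+1}-1}}
\leq\int_1^\infty\frac{dw}{\sqrt{w^{p+1}-1}}<\infty .\qedhere
\]
\end{proof}

It remains to show that $g(t)\to\infty$ as $t\to\infty$. We do this for
$\kappa\leq1$ in Section \ref{Fujita}. For $\kappa\leq\beta$ we do it in Section
\ref{Strauss}, using a second lower bound for $N$ which is derived in Section
\ref{Hardy}. Corollary \ref{corSI} is proved in Section \ref{proofcor}.

\section{Fujita-type case}\label{Fujita}

\begin{proof}[Proof of Theorem \ref{main} for $\kappa\leq1$]
By \eqref{basic} and \eqref{convex},
\[
\G''(t)\gtrsim t^{-1+(1-\kappa)(p-1)}\geq t^{-1}\qquad\text{for } t\geq2 .
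\]
Hence $\G'(t)\to\infty$, and so $g(t)\geq\G(t)/t\to\infty$. This contradicts
Lemma \ref{upper}.
\end{proof}

\section{A Hardy-type inequality for the spatial integral}\label{Hardy}

Let $\varphi(y)$ be the mean value of $\cosh(y\cdot\omega)$ over
$\omega\in\mathbb S^{n-1}$, so that $\varphi(y)=\cosh y$ if $n=1$. This function
is smooth, radial and increasing in $|y|$, and (Appendix \ref{eigen})
\begin{equation}\label{phi}
\Delta\varphi=\varphi,\qquad
1\leq\varphi(y)\lesssim|y|^{-\frac{n-1}{2}}e^{|y|}\quad\text{for } y\neq0 .
\end{equation}

\begin{lemma}\label{moment}
Let $s\geq2$, $\lambda:=s^{-m}$ and
$V(t):=\int_{\R^n}u(t,x)\varphi(\lambda x)\,dx$. Then
\[
V(t)\gtrsim(s/t)^{\ell/2}\,e^{\lambda\rho(t)}\,\G(s)\qquad\text{for } t\geq2s .
\]
\end{lemma}

\begin{proof}
From \eqref{eq}, $\Delta\varphi=\varphi$, $\varphi\geq1$ and the sign of the data
we obtain
\[
V''\geq\lambda^2t^{2\ell}V+\G'',\qquad V(1)\geq\G(1),\qquad V'(1)\geq\G'(1).
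\]
Since $V(1)$ and $V'(1)$ are nonnegative and not both zero, $V$ is positive just
after $t=1$. As long as it stays positive, $V-\G$ is convex, so that $V\geq\G>0$
and $V'\geq\G'$. Hence $V$ has no first zero in $(1,\infty)$, and these
inequalities hold for all $t>1$. Recalling that $\rho'(t)=t^\ell$, we find
\begin{equation}\label{trick}
(VV')'\geq(V')^2+\lambda^2t^{2\ell}V^2\geq2\lambda\rho'\,VV' .
\end{equation}
So $e^{-2\lambda\rho}VV'$ is nondecreasing. At time $s$ we have
$\lambda\rho(s)\leq R+\frac1m$ and, by \eqref{convex},
$VV'\geq\G\G'\gtrsim s^{-1}\G(s)^2$. Consequently
\[
(V^2)'(\tau)\gtrsim s^{-1}\G(s)^2\,e^{2\lambda\rho(\tau)}
\qquad\text{for }\tau\geq s .
\]
We integrate over $[t/2,t]$, where $\rho'(\tau)\asymp t^\ell$, and get
\[
V(t)^2\gtrsim\frac{\G(s)^2}{s\lambda t^\ell}
\Big(e^{2\lambda\rho(t)}-e^{2\lambda\rho(t/2)}\Big)
\gtrsim(s/t)^\ell\,\G(s)^2\,e^{2\lambda\rho(t)} .
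\]
The last step uses $s\lambda=s^{-\ell}$ and
$\lambda\big(\rho(t)-\rho(t/2)\big)\geq\frac{2^m-1}{m}>0$.
\end{proof}

Lemma \ref{moment} says that $\G(s)$ can still be detected at a later time $t$, in
the layer at distance about $s^m$ behind the front $|x|=\rho(t)$. Different
scales $s$ correspond to different layers, so their contributions to the $L^p$
norm add up. The next proposition makes this precise.

\begin{prop}\label{key}
For all $t\geq4$,
\begin{equation}\label{hardy}
\int_2^{t/2}\Big((t/s)^{\beta}\,\G(s)\Big)^p\,\frac{ds}{s}\lesssim N(t).
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and write $\rho=\rho(t)$, $u=u(t,x)$. For $s\in[2,t/2]$ and $x\in B_\rho$
put
\[
\lambda:=s^{-m},\qquad z:=\tfrac{\lambda}{2}(\rho-|x|)>0 .
\]
The number $\lambda\rho-z=\frac\lambda2(\rho+|x|)$ is at least $\lambda|x|$, and
also at least $\frac12\lambda\rho\asymp(t/s)^m$. The monotonicity of $\varphi$ and
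\eqref{phi} therefore give
$\varphi(\lambda x)\lesssim(s/t)^{m(n-1)/2}e^{\lambda\rho-z}$. We insert this in
Lemma \ref{moment}. Since $\frac{m(n-1)-\ell}{2}=\beta-\frac m{p'}$, the result is
\begin{equation}\label{layer}
(t/s)^{\beta-m/p'}\,\G(s)\lesssim\int_{B_\rho}|u|\,e^{-z}\,dx .
\end{equation}
By H\"older's inequality,
\[
\Big(\int_{B_\rho}|u|\,e^{-z}\,dx\Big)^p\leq
\Big(\int_{B_\rho}z^{-1/p}e^{-z}\,dx\Big)^{p-1}
\int_{B_\rho}|u|^p\,z^{1/p'}e^{-z}\,dx ,
\]
and in polar coordinates
\[
\int_{B_\rho}z^{-1/p}e^{-z}\,dx\lesssim
\rho^{n-1}s^m\int_0^\infty z^{-1/p}e^{-z}\,dz\asymp t^{mn}(s/t)^m .
\]
Raising \eqref{layer} to the power $p$ and using $p/p'=p-1$, we arrive at
\[
\Big((t/s)^{\beta}\,\G(s)\Big)^p\lesssim
t^{mn(p-1)}\int_{B_\rho}|u|^p\,z^{1/p'}e^{-z}\,dx .
\]
Now integrate with respect to $ds/s$. For fixed $x$ we have $dz/z=-m\,ds/s$, so
\[
\int_2^{t/2}z^{1/p'}e^{-z}\,\frac{ds}{s}\leq
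\frac1m\int_0^\infty z^{-1/p}e^{-z}\,dz<\infty ,
\]
and \eqref{hardy} follows from Tonelli's theorem.
\end{proof}

\section{Strauss-type case}\label{Strauss}

\begin{proof}[Proof of Theorem \ref{main} for $\kappa\leq\beta$]
For $s\leq t$ we have $(t/s)^\beta\G(s)\geq(t/s)^\kappa\G(s)=t^\kappa g(s)$. Thus
\eqref{basic} and \eqref{hardy} give, for $t\geq4$,
\[
\G''(t)\gtrsim t^{\kappa-2}\,Y(t),\qquad\text{where}\quad
Y(t):=\int_2^{t/2}g(s)^p\,\frac{ds}{s}.
\]
Since $\G$ and $\G'$ are positive and $Y$ is increasing, Taylor's formula yields
\[
g(2t)\geq(2t)^{-\kappa}\int_t^{2t}(2t-\tau)\,\G''(\tau)\,d\tau\gtrsim Y(t).
\]
In particular $g(t)\gtrsim Y(5)>0$ for $t\geq10$. Then $Y(t)\to\infty$ by its
definition, and hence $g(t)\to\infty$. This contradicts Lemma \ref{upper} and
completes the proof of Theorem \ref{main}.
\end{proof}

\section{Proof of Corollary \ref{corSI}}\label{proofcor}

We return to the original time variable and use the transformation of \cite{PR}.
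Put $m:=1/\sqrt\delta$, $\ell:=m-1>-1$, $a:=\frac{\mu_1-1+\sqrt\delta}{2}$ and
\[
u(t,x):=(1+\tau)^av(\tau,y),\qquad 1+\tau=(1+t)^m,\qquad y=mx .
\]
Since $a^2-(\mu_1-1)a+\mu_2^2=0$ and $\mu_1-2a=\ell/m$, the function $u$ solves
\eqref{CP} with $k=2\ell-ma(p-1)$ and
\[
u_0(x)=v_0(mx),\qquad u_1(x)=m\,(v_1+av_0)(mx).
\]
These data are admissible in Theorem \ref{main}. Moreover
$\kappa=m\big(n+a-\frac2{p-1}\big)$, so
\[
\frac{\kappa-1}{m}=n+\frac{\mu_1-1-\sqrt\delta}{2}-\frac{2}{p-1},\qquad
\frac{\kappa-\beta}{m}=\frac{n+\mu_1-1}{2}-\frac{p+1}{p(p-1)} .
\]
The first quantity is nonpositive if
$p\leq p_{\Fuj}\big(n+\frac{\mu_1-1-\sqrt\delta}{2}\big)$, and the second one if
$p\leq p_0(n+\mu_1)$. Theorem \ref{main} now gives the assertion. \qed

\section{Concluding remarks}

The competition between the two exponents reduces to comparing $\kappa$ with
$\max\{1,\beta\}$. A global solution satisfies $\G(t)\lesssim t^\kappa$.
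Convexity contributes the rate $t$, and the wave front contributes the rate
$t^\beta$. The equality $\kappa=\beta$ needs no extra work, because
$\int^\infty ds/s$ diverges. This divergence is the logarithmic gain of
\cite{YZ,PR}.

In comparison with \cite{PR}, the single line \eqref{trick} produces the
amplitude $t^{-\ell/2}$, which is obtained there from a modified Bessel function
and from the hypergeometric kernel. Proposition \ref{key} takes the place of the
Radon transform, the maximal function and the interpolation in weak $L^p$ spaces.
In comparison with \cite{ISW,WY,LT}, no solution of the adjoint equation is
constructed, and there is neither a cut-off function, nor a differential
inequality with logarithmic coefficients, nor a slicing procedure. For the
classical wave equation ($\ell=k=0$, $n\geq2$), the argument proves blow-up for
$1<p\leq p_0(n)$ in all dimensions at once.

Like \cite[Theorem 1.1]{PR}, Theorem \ref{main} is qualitative. We have not
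tracked the size of the data, so we do not recover the lifespan estimates of
\cite{ISW,WY,LT,PT}. The case $\delta\leq0$ of \eqref{SI} is not reached by the
transformation of Section \ref{proofcor}. For it we refer to \cite{Pal,MNS}.

\appendix

\section{Finite speed of propagation}\label{finite}

We recall the standard proof of \eqref{supp}. Let $t_0>1$ and
$|x_0|>R+\rho(t_0)-\rho(1)$. For $1\leq t\leq t_0$ let $D_t$ be the ball with
center $x_0$ and radius $\rho(t_0)-\rho(t)$, and put
\[
E(t):=\int_{D_t}\big(u_t^2+t^{2\ell}|\nabla u|^2+u^2\big)\,dx .
\]
Then $E(1)=0$ and, by \eqref{eq},
\begin{align*}
E'(t)={}&\int_{D_t}\Big(2u_t\big(m^2t^k|u|^p+u\big)
 +2\ell t^{2\ell-1}|\nabla u|^2\Big)\,dx\\
&-t^\ell\int_{\partial D_t}\big(u_t^2-2t^\ell u_t\,\partial_\nu u
 +t^{2\ell}|\nabla u|^2+u^2\big)\,d\sigma .
\end{align*}
The boundary integrand is nonnegative. Since $u$ is bounded on the cone formed by
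the $D_t$, we have $|u|^p\leq C|u|$ there, with $C$ depending on the cone. Hence
$E'\leq C'E$, so $E\equiv0$ and $u(t_0,x_0)=0$. As $\rho(1)>R$, this proves
\eqref{supp}.

\section{The function $\varphi$}\label{eigen}

For $|\omega|=1$, the function $y\mapsto\cosh(y\cdot\omega)$ equals its own
Laplacian, is at least $1$, and is nondecreasing along every ray from the origin.
Its mean value $\varphi$ inherits these properties. The upper bound in
\eqref{phi} is clear for $n=1$. For $n\geq2$ and $r=|y|>0$, the inequalities
$\sin\theta\leq\theta$ and $\cos\theta\leq1-2\theta^2/\pi^2$ on $[0,\pi/2]$ give
\[
\varphi(y)=c_n\int_0^{\pi/2}\cosh(r\cos\theta)\sin^{n-2}\theta\,d\theta
\leq c_n\,e^r\int_0^\infty e^{-2r\theta^2/\pi^2}\theta^{n-2}\,d\theta
=C_n\,r^{-\frac{n-1}{2}}e^r .
\]

\end{document}
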